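\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The Nagata type conjecture for lines]{The Nagata type conjecture for lines in projective spaces of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska gave two upper bounds for the Waldschmidt constant of $s$ disjoint $r$-planes in $\PP^n$, and conjectured that both are attained by sufficiently many generic $r$-planes. We prove this for lines in $\PP^n$ for every $n\geq4$: for all large $s$, the Waldschmidt constant of $s$ very general lines is the largest real root of $\tau^n-ns\tau+(n-1)s$. We also show that the two bounds agree for all $r\geq1$ and large $s$, and we solve a problem of the same authors on $729$ planes in $\PP^{11}$.
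\end{abstract}

\maketitle

\section{Introduction}

Nagata's conjecture \cite{Nag}, and its analogue for many points in $\PP^n$, were recently proved by OpenAI \cite{OAI1,OAI2,OAI3}; see Ito \cite{Ito} for an exposition. A version for lines in $\PP^3$ was proposed in \cite{GHVT} and extended to linear subspaces of any dimension in \cite{DHST}. Here we prove it for lines in $\PP^n$, $n\geq 4$.

We work over $\CC$. For $n\geq 2r+1$, let $J_{n,r,s}$ be the ideal of $s$ very general $r$-planes in $\PP^n$. Its \emph{Waldschmidt constant} $\gamma(J_{n,r,s})$ is the infimum of the ratios $t/m$ for which some nonzero form of degree $t$ has multiplicity at least $m$ along all these $r$-planes. Put
\begin{equation}\label{eq:P}
P_{n,r,s,m}(t)=\binom{t+n}{n}-s\sum_{0\leq i<m}\binom{t-i+r}{r}\binom{i+n-r-1}{n-r-1}.
\end{equation}
Let $e_{n,r,s}$ be the infimum of $t/m$ over the integers $t\geq m\geq1$ with $P_{n,r,s,m}(t)>0$, and let $g_{n,r,s}$ be the largest real root of $\tau^n-s\sum_{j=0}^r\binom nj(\tau-1)^j$. The main theorem of \cite{DHST} is
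\begin{equation}\label{eq:DHST}
\gamma(J_{n,r,s})\leq e_{n,r,s}\leq g_{n,r,s}.
\end{equation}
Conjectures A and B of that paper predict equality for $s\gg0$ in the first and the second inequality respectively, and Conjecture C predicts both.

Conjecture B is proved in \cite{DHST} for $r\leq1$. The equality $\gamma=g$ is verified there in some isolated cases with $r\geq1$, notably for $(n-1)^{n-2}$ lines in $\PP^n$. For lines in $\PP^3$, where $g_{3,1,s}\sim\sqrt{3s}$, the lower bound $\lfloor\sqrt{2.5s}\rfloor$ for $s>10$ is obtained in \cite{DFST}. Our main result, Theorem \ref{thm:main}, is
\[
\gamma(J_{n,1,s})=e_{n,1,s}=g_{n,1,s}\qquad\text{for all $n\geq4$ and all $s\geq s_0(n)$.}
\]
This is not the whole of Conjecture C: the method covers neither $r\geq2$ nor lines in $\PP^3$ (see Remark \ref{rem:limits}), and we do not compute $s_0(n)$.

The proof rests on the nodal curve construction of \cite{OAI2,OAI3}, in the form given in \cite[Proposition 8.1]{Ito}. This is Lemma \ref{lem:nodal}, for which we claim no novelty. Our other degenerations are in the spirit of Biran's gluing \cite{Bir}, Dumnicki's diagram cutting \cite{Dum}, Evain's collisions with prescribed speeds \cite{Eva}, and the Horace method \cite{Hir}.

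The paper is arranged as follows. Section 2 states the main theorem and sets up the interpolation problems on $\PP^1\times\PP^{n-2}$ to which it reduces. Section 3 solves enough of these problems, and Section 4 carries out the reduction. In Section 5 we prove Conjecture B in full, with an explicit threshold. Section 6 settles the problem on planes in $\PP^{11}$ posed in \cite[Section 4]{DHST}. The appendix proves Lemma \ref{lem:nodal}.

\section{Fat lines and interpolation in prisms}

\begin{theorem}\label{thm:main}
For every $n\geq4$ there is an integer $s_0(n)$ such that for all $s\geq s_0(n)$ the numbers $\gamma(J_{n,1,s})$ and $e_{n,1,s}$ are both equal to the largest real root of $\tau^n-ns\tau+(n-1)s$.
\end{theorem}

The proof is completed in Section 4. We will collide the lines in a bounded number of clusters along a ruled hypersurface, an image of $\PP^1\times\PP^{n-2}$. On this product each cluster leaves a fat fibre $\PP^1\times\{\mathrm{pt}\}$ with $n-1$ long embedded components. We begin with the tools for handling such conditions.

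For $\bh\in\RR_{>0}^k$ put $|\mu|_\bh=\sum\mu_i/h_i$. For a polynomial $F$, let $\deg_\bh F$ and $\ord_\bh F$ be the largest and the smallest value of $|\mu|_\bh$ over its monomials. Variables to which no entry of $\bh$ is assigned have weight zero. A \emph{chart} is a polynomial map $\CC^k\to\CC^k$ with invertible differential at $0$.

Degenerations take place over the valued field $\KK=\CC((\eps^{\RR}))$ of Hahn series. A polynomial $F$ over $\KK$ is \emph{normalized} if the least valuation of a coefficient is $0$, and $\bar F$ denotes reduction to $\CC$. The \emph{leading part} of $F\neq0$ is the reduction of the normalized polynomial $\eps^aF$. It satisfies every linear equation with complex coefficients that $F$ satisfies. We write $\eps^{1/\bh}$ for the map multiplying the $i$th variable by $\eps^{1/h_i}$.

\begin{lemma}\label{lem:scale}
Suppose that the coefficients of $F$ have nonnegative valuation and $\ord_\bh\bar F<m$. Then the leading part of $F\circ\eps^{1/\bh}$ has $\deg_\bh<m$.
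\end{lemma}

\begin{proof}
After the substitution, the monomial with exponent $\mu$ has a coefficient of valuation at least $|\mu|_\bh$, and some coefficient has valuation less than $m$.
\end{proof}

\begin{lemma}\label{lem:nodal}
Let $A,B,w,m$ be positive reals with $A,B\geq3w$. There is a chart $\pi$ of $\CC^2$ with $\pi(0)=0$ such that $\ord_{(w,AB/w)}(F\circ\pi)<m$ for every $F\neq0$ with $\deg_{(A,B)}F<m$.
\end{lemma}

The conclusion is a Zariski open condition on a finite jet of $\pi$. Hence one chart serves for any finite set of values of $m$, and the same holds for the choices in the next statement.

\begin{corollary}\label{cor:nodal}
Let $A,B\geq3$ and $m>0$, and let $V$ be the space of polynomials $F(z,v)$ with $\deg_{(A,B)}F<m$.
\begin{itemize}
\item[(a)] If $AB$ is an integer, no nonzero $F\in V$ has multiplicity at least $m$ at $AB$ general points.
\item[(b)] There is a polynomial $\psi$ with $\psi(0)=0$ such that every nonzero $F\in V$ satisfies $\ord_{(1,AB)}F(\zeta+\psi(v),v)<m$.
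\end{itemize}
\end{corollary}

\begin{proof}
Take $\pi$ from Lemma \ref{lem:nodal} with $w=1$. If (a) fails, put the points on the curve $\pi(0,\cdot)$ and let them tend to the origin. The limit is a nonzero $F\in V$ with $\ord_{(1,AB)}(F\circ\pi)\geq m$, which is impossible. For (b), note that $\ord_{(1,b)}$ with $b\geq1$ depends only on the germ of the curve where the first coordinate vanishes. For general $\pi$ this germ is a graph $z=\psi(v)$, and $\psi$ may be truncated.
\end{proof}

\begin{definition}
Let $l\geq0$ and $x=(x_1,\dots,x_l)$. A \emph{system} consists of a \emph{height} $E>0$, a \emph{base} $\bh\in\RR_{>0}^{l+1}$ and finitely many \emph{fibres}. Each fibre has a \emph{cross-section} $\lambda\in\RR_{>0}^l$, a positive integer $\kappa$, and finitely many \emph{attachments}, possibly none. An attachment is either a \emph{box} of size $(p,q)\in\RR_{>0}^2$, or a \emph{chain} of real length $b\geq1$, whose size is $(p,q)=(1,b)$.

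A \emph{position} assigns a chart $\pi$ of $\CC^{l+1}$ to each fibre and a polynomial $\phi(v)$ to each attachment, constant in the case of a box. We call $\phi(0)$ the \emph{foot} of the attachment. A system may require certain groups of attachments to have a common foot.

A \emph{solution at level} $m\in\RR_{>0}$ is a nonzero polynomial $G(z,x,v)$ with
\begin{equation}\label{eq:deg}
\deg_zG<Em,\qquad \deg_\bh G<m
\end{equation}
such that for each fibre and each of its attachments, all monomials $\zeta^ix^\mu v^j$ of $G(\zeta+\phi(v),\pi(x,v))$ satisfy
\begin{equation}\label{eq:cond}
|\mu|_\lambda+\frac j\kappa\geq m,\qquad
|\mu|_\lambda+\frac{j+iq/p}{\kappa+q}\geq m.
\end{equation}
The first condition does not depend on $\phi$, and is imposed on fibres without attachments too. We write these conditions as $\nu_0(G)\geq m$ and $\nu_1(G)\geq m$, where $\nu_0,\nu_1$ are the corresponding monomial valuations. The system is \emph{empty} if for every $m$ some position has no solution at level $m$.

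A \emph{standard} system is one in which all fibres have the same cross-section $\lambda$, the base has the form $(\lambda,h)$, and only the charts $\pi(x,v)=(x+\tau(v),v_0+v)$ are allowed. Its \emph{width} is $W=h-\sum\kappa$, the sum being over all fibres.
\end{definition}

\begin{remark}\label{rem:basic}
(a) For fixed $m$, the conditions are linear equations whose coefficients are polynomials in a finite jet of the position, and these jets form an irreducible variety. So if a system is empty, a general position has no solution at any of finitely many given levels. If it is not empty, then at some level every position, over $\CC$ or over $\KK$, has a solution. An empty system stays empty if more positions are allowed.

(b) If $G$ is a solution at level $m$, then $G^N$ is one at level $Nm$. So for a nonempty system we can choose the level $m$ such that every position has a solution satisfying \eqref{eq:deg} with $m-1$ in place of $m$. We call this a solution \emph{with margin}.

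(c) Suppose $m_\mu:=m-|\mu|_\lambda>0$, and put $\iota=\lceil\kappa m_\mu\rceil-\kappa m_\mu$. For this $\mu$, \eqref{eq:cond} says that the coefficient of $x^\mu$ in $G(z,\pi(x,v))$ is $v^{\lceil\kappa m_\mu\rceil}R(z,v)$, where
\begin{equation}\label{eq:R}
\ord_{(p,q)}R(\zeta+\phi(v),v)\geq m_\mu-\iota/q.
\end{equation}
If $m_\mu\leq0$ there is no condition.
\end{remark}

\begin{lemma}\label{lem:base}
A system with no required coincidences of feet is empty in each of the following cases.
\begin{itemize}
\item[(a)] It becomes empty when two entries $A,B\geq3w$ of its base are replaced by $w,AB/w$.
\item[(b)] Its base is $(\mathbf a,h_1+h_2)$, and its fibres can be divided into two groups forming empty systems of the same height with bases $(\mathbf a,h_1)$ and $(\mathbf a,h_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $m$, and let $\bh_i$ be the one or two new bases. There are charts $\Pi_i$ such that every $G\neq0$ with $\deg_\bh G<m$ has $\ord_{\bh_i}(G\circ\Pi_i)<m$ for some $i$. In case (a), apply Lemma \ref{lem:nodal} to a nonzero coefficient of a monomial in the remaining variables. In case (b), use the identity and the translation $v\mapsto v+1$: a nonzero polynomial in $v$ of degree less than $(h_1+h_2)m'$ vanishes to order less than $h_1m'$ at $0$ or to order less than $h_2m'$ at $1$.

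Choose positions of the new systems with no solution at level $m$, and replace each chart $\pi$ of the $i$th system by $\Pi_i\circ\eps^{1/\bh_i}\circ\pi$. This is a position of the original system over $\KK$. If $G$ were a normalized solution, then by Lemma \ref{lem:scale} the leading part of $G\circ\Pi_i\circ\eps^{1/\bh_i}$ would solve the $i$th new system for some $i$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $p,q\geq3$. A standard system is empty if it becomes empty when a chain of length $pq$ is replaced by a box of size $(p,q)$ with the same foot.
\end{lemma}

\begin{proof}
Fix $m$ and a position of the new system with no solution, and let $z_0$ be the foot of the box. Give the chain the position $\phi=z_0+\eps^{1/p}\psi(\eps^{-1/q}v)$, with $\psi$ from Corollary \ref{cor:nodal}(b). Let $G$ be a normalized solution, take $R$ as in Remark \ref{rem:basic}(c), and put $m'=m_\mu-\iota/q$.

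Suppose that $\ord_{(p,q)}\bar R(z_0+z,v)<m'$. Then the leading part $F$ of $R(z_0+\eps^{1/p}z,\eps^{1/q}v)$ has $\deg_{(p,q)}F<m'$, whereas the condition from the chain gives
\[
\ord_{(1,pq)}F(\zeta+\psi(v),v)\geq m_\mu-\iota/(pq)\geq m'.
\]
This contradicts the choice of $\psi$. So $\bar G$ satisfies the condition from the box. It satisfies all other conditions as well, which is impossible.
\end{proof}

The next lemma lets us divide a chain in an arbitrary real proportion.

\begin{lemma}\label{lem:cut}
Consider a standard system of height $E=E_1+E_2$, with $E_1/E_2$ a positive rational. Form two standard systems of heights $E_1,E_2$, each with the same base and fibres, as follows. Every attachment either goes to one of them, or is a chain of length $b=b_1+b_2$ which is \emph{split} into chains of lengths $b_1,b_2\geq1$, one for each. Attachments required to have a common foot are not split, go to the same system, and keep that requirement. In each new system, all split chains are required to have a common foot. If both new systems are empty, so is the original one.
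\end{lemma}

\begin{proof}
Suppose not. Taking powers, we find a level $m$ and integers $0\leq D_i<E_im$ such that every position has a solution with $\deg_z\leq D_1+D_2$. Call the variable $z$ of the two new systems $\xi$ and $\eta$. Choose general positions for them, with the same charts and with no solution at level $m$. After translations, the split chains have foot $0$ and all other feet are nonzero. The two parts of a split chain follow germs $v=\psi_1(\xi)$ and $v=\psi_2(\eta)$, where we may take the $\psi_i$ to be polynomials with $\psi_i(0)=0\neq\psi_i'(0)$.

Put $\xi=1/z$ and $\eta=\eps z$. This determines the positions of the unsplit attachments in the original system. For a split chain let $\vartheta=b_2/b$, $\xi_0=u\eps^\vartheta$ with $u\in\CC^*$ general, and $\eta_0=\eps/\xi_0$. Use the germ at $\xi=\xi_0$ of the curve
\[
v=\Psi:=\psi_1(\xi)+\psi_2(\eta)-\psi_1(\xi_0)-\psi_2(\eta_0).
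\]
It is a graph $z=\phi(v)$ because $\xi_0\psi_1'(\xi_0)\neq\eta_0\psi_2'(\eta_0)$. All series are truncated at a sufficiently high order.

Let $G$ be a solution in this position. Write $H=z^{-D_1}G$ in the basis $1,\xi,\dots,\xi^{D_1},\eta,\dots,\eta^{D_2}$ over $\KK[x,v]$, and normalize it in this basis. Let $H_1(\xi,x,v)$ and $H_2(\eta,x,v)$ be obtained from its reduction by setting $\eta=0$ and $\xi=0$ respectively. At least one of them is nonzero. They satisfy the degree bounds of the new systems and the conditions on $\nu_0$. They also satisfy the conditions from the unsplit attachments. Indeed, $\nu_1$ is unchanged when the function or the coordinate $\zeta$ is multiplied by a unit, and $\eta=\eps/\xi$ reduces to zero near a point $\xi\in\CC^*$; the same holds with $\xi,\eta$ interchanged.

It remains to treat a split chain. Define $R$ from $H$ as in Remark \ref{rem:basic}(c), and $R_1$ from $H_1$. By \eqref{eq:R}, the Laurent polynomial $S=(\partial_v^iR)|_{v=\Psi}$ vanishes at $\xi_0$ to order at least $M=b(m_\mu-i)-\iota$. In the basis $1,\xi^k,\eta^k$ its coefficients have nonnegative valuation, and its reduction on $\eta=0$ is $(\partial_v^iR_1)(\xi,\psi_1(\xi))$. Suppose that the latter has finite order $o$ at $\xi=0$, and substitute $\xi=\xi_0X$ in $S$. The term with $\xi^o$ acquires valuation $o\vartheta$. The terms with $\xi^k$ and $\eta^k$ acquire valuations at least $k\vartheta$ and $k(1-\vartheta)$. So the exponents of $X$ in the leading part lie between $-o\vartheta/(1-\vartheta)$ and $o$. The leading part vanishes to order at least $M$ at $X=1$, hence
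\[
o\geq(1-\vartheta)M\geq b_1(m_\mu-i)-\iota.
\]
These inequalities, for all $i$, are condition \eqref{eq:R} for $R_1$ and the chain of length $b_1$. The argument for $H_2$ is symmetric. Thus one of the new systems has a solution, a contradiction.
\end{proof}

\section{Empty balanced systems}

In this section all systems are standard, have cross-section in $[1,4]^l$ and positive width $W$, and have at most one attachment on each fibre. We first give two criteria for emptiness. One lowers $l$, and the other deals with $l=0$.

\begin{lemma}\label{lem:peel}
Let $l\geq1$. Suppose that some of the boxes form $M$ groups, each with a common foot which no other attachment is required to share. Suppose that the groups have weights $\theta_i>0$ with $\sum\theta_i=E$, and that for each $i$:
\begin{itemize}
\item[(a)] the sizes $(p,q)$ of the boxes in the $i$th group satisfy $p\geq1$ and $\sum q=W$;
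\item[(b)] each of these boxes comes with a number $\delta\in(0,q)$ such that $(\kappa+\delta)/\lambda_l\in\ZZ$ and $p(q-\delta)=\theta_iq$.
\end{itemize}
Drop the variable $x_l$ and replace these sizes $(p,q)$ by $(p,\delta)$. If the resulting system is empty, so is the original one.
\end{lemma}

\begin{proof}
Suppose that every position has a solution with margin at level $m$. Take a general position of the smaller system. It has no solution at the positive levels $m-1-k/\lambda_l$ with $k\in\ZZ_{\geq0}$, the numbers $v_0$ are distinct, and only the required feet coincide. Let $z_i$ be the foot of the $i$th group. Extend the position by taking $\tau_l=v^f$, with $f=(\kappa+\delta)/\lambda_l$, on the fibres carrying the grouped boxes, and $\tau_l=0$ on the others.

For every fibre, $\nu_0(x_l)=1/\lambda_l$ and $\nu_0(z-z_i)=0$. The same values hold for $\nu_1$ at attachments outside the groups. For a box in the $i$th group we have $\nu_1(z-z_j)=0$ if $j\neq i$, and
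\begin{equation}\label{eq:tight}
\lambda_l\,\nu_1(x_l)+\theta_i\,\nu_1(z-z_i)=\frac{\kappa+\delta}{\kappa+q}+\frac{\theta_iq/p}{\kappa+q}=1 .
\end{equation}
Write the solution as $G=x_l^kG_1$ with $x_l\nmid G_1$. Put $\rho=k/\lambda_l$, and let $n_i$ be the multiplicity of the factor $z-z_i$ in $G_1$.

We claim that $n_i>\theta_i\rho$. Otherwise let $R(x,v)$ be the restriction of $G_1/(z-z_i)^{n_i}$ to $z=z_i$. It has $\deg_{(\lambda,h)}R<m-\rho$. In the chart of every fibre it has $\ord_{(\lambda,\kappa)}\geq m-\rho$, and for the fibres of the $i$th group \eqref{eq:tight} gives $\ord_{(\lambda,\kappa+q)}\geq m-\rho$. Let $x^\mu$ be the lexicographically largest monomial whose coefficient $R_\mu(v)$ in $R$ is nonzero. This coefficient is not affected by the substitutions $x\mapsto x+\tau(v)$. So $R_\mu$ has at least
\[
\Big(\sum\kappa+W\Big)(m-\rho-|\mu|_\lambda)=h(m-\rho-|\mu|_\lambda)>\deg R_\mu
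\]
zeros, which proves the claim.

Now put $G_2=G_1/\prod_i(z-z_i)^{\lceil\theta_i\rho\rceil}$ and $m'=m-1-\rho$. By the margin, $G_2$ satisfies \eqref{eq:deg} at level $m'$; in particular $m'>0$. It satisfies \eqref{eq:cond} at level $m'$ by \eqref{eq:tight}, since $\nu_1(z-z_i)\leq1$. For a grouped box, the two conditions \eqref{eq:cond} imply the second one with $\delta$ in place of $q$, as \eqref{eq:R} shows. In the chart of its fibre, restricting to $x_l=0$ means substituting $-v^f$ for the $l$th coordinate. This lowers neither $\nu_0$ nor the new $\nu_1$, because $f/\kappa>f/(\kappa+\delta)=1/\lambda_l$. So $G_2|_{x_l=0}$ solves the smaller system at level $m'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rect}
Let $l=0$, and let all attachments be boxes with $q\geq1$. Suppose that the boxes can be placed at distinct points of the $(z,v)$-plane, with those required to have a common foot having the same $z$-coordinate. Suppose that there are finitely supported weights $\theta(z)\geq0$ and $w(v)\geq0$, with sums $E$ and $W$, such that:
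\begin{itemize}
\item[(a)] a box of size $(p,q)$ at $(z,v)$ satisfies $\theta(z)/p+w(v)/q=1$;
\item[(b)] $\sum q=W$ on each line $z=\mathrm{const}$ of positive weight, and $\sum p=E$ on each line $v=\mathrm{const}$ of positive weight.
\end{itemize}
Then the system is empty.
\end{lemma}

\begin{proof}
Otherwise take a solution with margin at some level $m+1$ in a general position, and divide it by $\prod(v-v_0)^{\lceil\kappa(m+1)\rceil}$. By \eqref{eq:R}, we obtain $R\neq0$ with $\deg_zR<Em$, $\deg_vR<Wm$, and $\ord_{(p,q)}R\geq m$ at the point of each box. By semicontinuity such an $R$ also exists for the points in the statement.

Let $\rho$ be the least ratio of the multiplicity in $R$ of a weighted line to its weight. By symmetry we may assume that it is attained on a line $z=z_0$, of weight $\theta$. The restriction of $R/(z-z_0)^{\rho\theta}$ to this line vanishes to order at least $\rho w(v)$ at each $v$. At a box it vanishes to order at least
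\[
q(m-\rho\theta/p)=q(m-\rho)+\rho w(v).
\]
So it has at least $W(m-\rho)+\rho W=Wm$ zeros, a contradiction.
\end{proof}

The \emph{volume} of an attachment of size $(p,q)$ is $pq$. A system is \emph{balanced} if its attachments have total volume $(l+2)EW$. Its \emph{profile} is the list of the normalized lengths $b/(EW)$ of its chains and the normalized sizes $(p/E,q/W)$ of its boxes.

A profile with positive entries and total volume $l+2$ is \emph{good} if there is $\epsilon>0$ with the following property. Every balanced system with $E,W>1/\epsilon$, with profile within $\epsilon$ of the given one, and whose only requirement on feet is that all boxes have the same foot, is empty. The integers $\kappa$ and the number of fibres without attachments are not restricted.

\begin{proposition}\label{prop:good}
For every $l\geq0$ there is $\epsilon_l>0$ such that every finite list of normalized box sizes $(p_i,q_i)$ with all $p_i<\epsilon_l$ and $\sum q_i<\epsilon_l$ can be completed by chains to a good profile. In particular, there is a good profile consisting of chains only.
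\end{proposition}

\begin{proof}
We use induction on $l$. In both the initial case and the inductive step we cut the system into two \emph{halves} of height $E/2$ by Lemma \ref{lem:cut}, sending the given boxes to the first half. We describe each half in its own normalization, in which height and width are $1$. Thus normalized lengths and the entries $p_i$ are doubled. All normalized quantities below stay close to fixed positive numbers, so the lower bounds on actual sizes in the preceding lemmas hold when $E$ and $W$ are large.

\smallskip
\textbf{Case $l=0$.} Take $\epsilon_0=1/8$. In each half we turn all chains into boxes by Lemma \ref{lem:box}, and arrange them as in Lemma \ref{lem:rect}.

Each half has two unsplit chains, of lengths $y_1$ and $y_2$. In the profile we take $y_1=3/4$ and $y_2=1/2$. They become a box $(y_1,1)$ alone on a line $z=\mathrm{const}$ of weight $y_1$, and a box $(1,y_2)$ alone on a line $v=\mathrm{const}$ of weight $y_2$. The split chains lie on a further line $Z$ of the form $z=\mathrm{const}$, of weight $\theta=1-y_1$.

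Consider the sizes $(p,q)$ of the given boxes in this half, together with one dummy pair $(0,\,1-y_2-\sum q)$. For each of these pairs take a line $v=\mathrm{const}$ of weight $q$. It carries the given box, if there is one, and at its intersection with $Z$ a box of size
\[
(1-p,\;q'),\qquad q'=q\Big(1-\frac{\theta}{1-p}\Big)^{-1}.
\]
The latter comes from a split chain of length $(1-p)q'$, which we call \emph{prescribed}. Every other split chain, of length $y$ say, becomes a box $(\theta,y/\theta)$ on $Z$. No box lies on a weighted line other than those named.

All hypotheses of Lemma \ref{lem:rect} now hold, provided that the sum $\Sigma$ of the second entries of the boxes on $Z$ is $1$. Since $pq+(1-p)q'=q+\theta q'$, the total volume in the half is $y_1+1+\theta\Sigma$. Hence $\Sigma=1$ exactly when the half is balanced.

At the values $y_1=3/4$, $y_2=1/2$ we have $p<1/4$, so $q'\leq3q/2$ and $\sum q'\leq3/4$. This leaves a positive total length in each half for split chains that are not prescribed. To define the profile, let each prescribed chain be one part of a split chain whose other part is short and not prescribed. Add one more split chain, prescribed in neither half, which makes both halves balanced.

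In a nearby balanced system the prescribed lengths change only slightly, and hence so do their complementary parts. Split the last chain so that the first half is balanced. Then the second half is balanced too, and both are empty.

\smallskip
\textbf{Case $l\geq1$.} Take $\epsilon_l=\epsilon_{l-1}/2$. Choose an integer $M$ with $2/M<\epsilon_{l-1}$, and then $0<\eta<1/24$ with $(M+3)\eta<\epsilon_l$. In each half we apply Lemmas \ref{lem:box} and \ref{lem:peel} with $M$ groups. In the profile, all groups have weight $\theta=1/M$, and they are as follows.
\begin{itemize}
\item Each of the first $M-1$ groups comes from one unsplit chain, with $q=1$ and $\delta=\eta$.
\item The last group comes from three split chains, each with $q=1/3$. Their values of $\delta$ are $(2\eta,\eta,\eta)$ in the first half and $(\eta,2\eta,\eta)$ in the second.
\end{itemize}
In all cases $p=\theta q/(q-\delta)<2/M$, and the chain has length
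\begin{equation}\label{eq:length}
y=\frac{\theta q^2}{q-\delta}.
\end{equation}
The resulting boxes $(p,\delta)$, together with the given boxes in this half, satisfy the hypothesis of the proposition for $l-1$. Complete them to a good profile for $l-1$, and add the chains of that completion to the half as unsplit chains. The passage to $l-1$ in Lemma \ref{lem:peel} lowers the total normalized volume by
\begin{equation}\label{eq:drop}
\sum p(q-\delta)=\sum_i\theta_i=1.
\end{equation}
So each half has total volume $l+2$. Joining the halves gives a profile, and we show that it is good.

Take a nearby balanced system with $E,W$ large. Change each normalized $\delta$ by at most $4/W$ to meet the integrality condition in Lemma \ref{lem:peel}(b). For each of the first $M-1$ groups keep $q=1$, and determine its weight from \eqref{eq:length}. The weight of the last group is then determined by $\sum\theta_i=1$.

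The unknowns are the lengths of the three split chains in the first half; these determine their lengths in the second. Since
\[
\frac{\partial y}{\partial q}=\theta\Big(1-\frac{\delta^2}{(q-\delta)^2}\Big),
\]
equation \eqref{eq:length} defines $q$ near $1/3$ as a smooth function of $y,\theta,\delta$. At the profile, $\partial q/\partial y$ takes different values $A$ and $B$ for $\delta=\eta$ and $\delta=2\eta$. We impose three equations: the first half is balanced, and $\sum q=1$ in the last group of each half. They hold at the profile, where their Jacobian determinant is
\[
\det\begin{pmatrix}1&1&1\\ B&A&A\\ -A&-B&-A\end{pmatrix}=-(B-A)^2\neq0.
\]
By the implicit function theorem they have a nearby solution for our system. With $p=y/q$, Lemma \ref{lem:peel} now applies to both halves. Both are balanced, so by \eqref{eq:drop} the two smaller systems are balanced. Their profiles are close to good ones. They are therefore empty when all boxes are required to have the same foot, and a fortiori under the requirements they actually carry. Lemmas \ref{lem:peel}, \ref{lem:box} and \ref{lem:cut} show that our system is empty.
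\end{proof}

\section{Conjecture C for $r=1$ and $n\geq4$}

Put $c=n-1$, $l=n-3\geq1$, $d=g_{n,1,s}$ and $T=d/c$. Then
\begin{equation}\label{eq:root}
d^n=s(nd-c),
\end{equation}
and $s\sim d^c/n$ as $s\to\infty$. By Proposition \ref{prop:good}, fix a good profile $(\omega_j)$ for $l$ consisting of chains only, so that $\sum\omega_j=c$. From now on $s$ is large.

Let $N_1=\lceil3T\rceil$, $N_2=N_1+1$ and $a_i=N_i/T\in[3,4]$. The $N_i$ are coprime, and $s/N_1^2\to\infty$ because $c\geq3$. So we can write
\[
s=N_1S_1+N_2S_2,\qquad S_i=\sum_j\kappa_{ij},
\]
with positive integers such that $S_1/S_2\to1$ and $\kappa_{ij}/S_i\to\omega_j/c$.

Let $\mathcal S$ be the following system, of height $d$ and base $(d,\dots,d)\in\RR^{l+1}$. It has one fibre for each pair $(i,j)$, with cross-section $(1,\dots,1,a_i)$ and $\kappa=\kappa_{ij}$, carrying $c$ chains of length $\kappa_{ij}(T-1)$. No feet are required to coincide.

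\begin{lemma}\label{lem:Sempty}
The system $\mathcal S$ is empty for $s\gg0$.
\end{lemma}

\begin{proof}
Put $W_i=S_i(T-1)/d$ and $h_i=S_i+W_i$. For fixed $i$, consider the standard system of height $T$ and base $(1,\dots,1,a_i,h_i)$ formed by the fibres $(i,j)$, each with just one of its chains. Its width $W_i$ tends to infinity. It is balanced, since $S_i(T-1)=cTW_i$, and its profile $(c\kappa_{ij}/S_i)_j$ tends to $(\omega_j)$. So it is empty for $s\gg0$.

By repeated use of Lemma \ref{lem:cut}, with no split chains, the system of height $cT=d$ with this base and all $c$ chains on each of these fibres is empty. Now allow arbitrary charts. By \eqref{eq:root},
\[
a_1h_1+a_2h_2=\frac sT\Big(1+\frac{T-1}d\Big)=\frac{s(nd-c)}{d^2}=d^{l+1}.
\]
Hence the numbers $d_i=a_ih_i/d^l$ satisfy $d_1+d_2=d$ and $d_i\sim d/2$. Apply Lemma \ref{lem:base}(a) $l$ times, each time to the last entry and one other entry, with $w=1$ or $w=a_i$. This gives emptiness with base $(d,\dots,d,d_i)$. Lemma \ref{lem:base}(b) completes the proof.
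\end{proof}

\begin{lemma}\label{lem:trace}
For $s\gg0$, if $\gamma(J_{n,1,s})<d$, then $\mathcal S$ is not empty.
\end{lemma}

\begin{proof}
By semicontinuity there are integers $t,m$ with $t<dm$ such that for any $s$ lines in affine $n$-space, over $\CC$ or $\KK$ and not necessarily distinct, some nonzero polynomial of degree at most $t$ has multiplicity at least $m$ along each.

\smallskip
\textbf{Step 1: coordinates.} Identify $\CC^n$ with the space of pairs $(z,P)$, where $P\in\CC[X]$ has degree less than $c$. Division with remainder,
\[
P=(X-z)B+y,\qquad \deg B<c-1,
\]
gives global polynomial coordinates $(z,B,y)\in\CC\times\CC^{l+1}\times\CC$. In the original linear coordinates, $y=P(z)$ has degree $c$.

Let $B_0\in\CC^{l+1}$, and let $\sigma=\sigma_cX^c+\dots+\sigma_0$. The map
\[
z\longmapsto\big(z,\ (X-z)(B_0-\sigma_cX^{c-1})+\sigma(X)\big)
\]
parametrizes a line in $\CC^n$. In the new coordinates this line is
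\[
y=\sigma(z),\qquad B=B_0+\Delta_\sigma(z),\qquad\text{where }\ \Delta_\sigma(z)=\frac{\sigma(X)-\sigma(z)}{X-z}-\sigma_cX^{c-1}.
\]
Note that $\Delta_\sigma(z)$ is polynomial in $z$ and linear in $\sigma$.

Fix any position of $\mathcal S$ and a number $u\in\CC^*$. For a fibre with cross-section $\lambda=(1,\dots,1,a)$, integer $\kappa$, chart $\pi$ and chains $\phi_1,\dots,\phi_c$, put
\[
b=\kappa T,\qquad \sigma(X)=uv^\kappa\prod_{i=1}^c\big(X-\phi_i(v)\big).
\]
In the coordinates $(z,B,y)$, define the polynomial map
\[
\Phi(z,x,v,y')=\big(z,\ \pi(x,v)+\Delta_\sigma(z),\ y'+\sigma(z)\big).
\]
For $y'=0$ and fixed $(x,v)$ it parametrizes a line. For a polynomial $F$ on $\CC^n$, let $\nu(F)$ be the least value of $i+|\mu|_\lambda+j/b$ over the monomials $z^ky'^{\,i}x^\mu v^j$ of $F\circ\Phi$.

\smallskip
\textbf{Step 2: collision.} The numbers $ab=N_i\kappa_{ij}$ are integers with sum $s$. For each fibre choose $ab$ general points $(\xi,\eta)\in\CC^2$, and take the lines over $\KK$ given by
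\[
y'=x_1=\dots=x_{l-1}=0,\qquad (x_l,v)=(\eps^{1/a}\xi,\ \eps^{1/b}\eta).
\]
Let $F$ be a normalized polynomial of degree at most $t$ with multiplicity at least $m$ along these $s$ lines. In $F\circ\Phi$, consider the coefficient of a power of $z$ times a monomial of degree $i$ in $y',x_1,\dots,x_{l-1}$. It is a polynomial in $x_l,v$ with multiplicity at least $m-i$ at the $ab$ points above. By Lemma \ref{lem:scale} and Corollary \ref{cor:nodal}(a), its reduction has $\ord_{(a,b)}\geq m-i$. Hence $\nu(\bar F)\geq m$ for every fibre.

\smallskip
\textbf{Step 3: restriction.} Write $\bar F=y^kF_1$ with $y\nmid F_1$, and put $m'=m-k/T$. For every fibre we have $\nu(y)=\kappa/b=1/T$. Therefore
\[
\nu(F_1)\geq m',\qquad \deg F_1\leq t-ck<dm'.
\]
Let $G(z,B)\neq0$ be the restriction of $F_1$ to $y=0$. There $P=(X-z)B$, so $G$ has degree less than $dm'$ both in $z$ and in $B$. This is \eqref{eq:deg} for $\mathcal S$ at level $m'$.

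Setting $y'=-\sigma(z)$ in $F_1\circ\Phi$ shows that $G(z,\pi(x,v)+\Delta_\sigma(z))$ is a $\CC[z]$-linear combination of products $\sigma(z)^ix^\mu v^j$ with $i+|\mu|_\lambda+j/b\geq m'$. Each chain has length $b-\kappa$. Thus both weight functions in \eqref{eq:cond} give $v$ weight at least $1/b$ and $\sigma(z)$ weight at least $1$. So $G(z,\pi(x,v)+\Delta_\sigma(z))$ satisfies \eqref{eq:cond} at level $m'$.

Finally let $u\to0$, along a sequence on which $k$ is constant and $G$ converges up to scalars. Then $\Delta_\sigma\to0$, and the limit of $G$ is a solution of $\mathcal S$ at level $m'$ in the given position. So every position has a solution at one of the finitely many positive levels $m-k/T$. By Remark \ref{rem:basic}(a), $\mathcal S$ is not empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:Sempty} and \ref{lem:trace} give $\gamma(J_{n,1,s})\geq g_{n,1,s}$ for $s\gg0$. Now apply \eqref{eq:DHST}.
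\end{proof}

\begin{remark}\label{rem:limits}
The hypothesis $n\geq4$ provides the two parameters $x_l,v$ in Step 2. They allow the ratio $b/\kappa$ to equal $d/c$, which is in general irrational. In $\PP^3$ the hypersurface $y=0$ is a quadric, and its ruling has only one parameter. The hypothesis $r=1$ is what makes the embedded components of the trace zero-dimensional.
\end{remark}

\section{Conjecture B for all $r$}

\begin{theorem}
If $r\geq1$, $n\geq2r+1$ and $s\geq(5n^2)^n$, then $e_{n,r,s}=g_{n,r,s}$.
\end{theorem}

\begin{proof}
Let $t\geq m\geq1$ be integers with $\tau=t/m\leq g_{n,r,s}$. By \eqref{eq:DHST} it suffices to show that $P_{n,r,s,m}(t)\leq0$. Put $c=n-r\geq2$ and $V(\tau)=\sum_{j=0}^r\binom nj(\tau-1)^j$, and let $\Sigma$ be the sum in \eqref{eq:P}. Expanding $t-x=(t-m)+(m-x)$ and using the beta integral gives
\[
\int_0^m\frac{(t-x)^r}{r!}\,\frac{x^{c-1}}{(c-1)!}\,dx=\frac{m^nV(\tau)}{n!}.
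\]
For $0\leq i<m$ we have
\[
\int_i^{i+1}x^{c-1}dx\leq(i+1)^{c-2}\Big(i+\frac12\Big)\leq\Big(1-\frac1{2m}\Big)(i+1)^{c-1}.
\]
The $i$th term of $\Sigma$ is at least $(t-i)^r(i+1)^{c-1}/(r!\,(c-1)!)$. Hence
\[
n!\,\Sigma\geq\Big(1+\frac1{2m}\Big)m^nV(\tau).
\]
Since $n!\binom{t+n}n\leq(t+n)^n$, it remains to check that $(t+n)^n\leq n!\,s\Sigma$.

If $\tau<4n^2$, then $(t+n)^n\leq(5n^2m)^n\leq sm^n$, and $V(\tau)\geq1$. If $\tau\geq4n^2$, then
\[
(t+n)^n\leq t^n\exp\Big(\frac1{4m}\Big)\leq\Big(1+\frac1{2m}\Big)m^n\tau^n.
\]
Moreover $\tau^n\leq sV(\tau)$, because $\tau^n-sV(\tau)$ is negative at $1$ and $g_{n,r,s}$ is its only root in $[1,\infty)$ by \cite{DHST}. The required inequality follows in both cases.
\end{proof}

\section{An example with planes}

The equation $\tau^n=s\sum_{j\leq r}\binom nj(\tau-1)^j$ is also the numerical condition for a perfect $r$-error-correcting code of length $n$, with $s$ words over $\tau$ letters. The case $(n,r,s)=(11,2,729)$, left as a problem in \cite[Section 4]{DHST}, has the parameters of the ternary Golay code. This is a set $C\subset\mathbb F_3^{11}$ of $729$ words such that the Hamming balls of radius $2$ around them partition $\mathbb F_3^{11}$; see \cite{MS}. In particular, distinct words of $C$ differ in at least $5$ places.

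\begin{proposition}
We have $\gamma(J_{11,2,729})=g_{11,2,729}=3$.
\end{proposition}

\begin{proof}
Since $3^{11}=729(1+22+220)$, we have $g_{11,2,729}=3$, and only the lower bound is needed. Take $27$ general hyperplanes $H_{i,a}\subset\PP^{11}$, with $1\leq i\leq9$ and $a\in\mathbb F_3$. For $w\in C$ let $L_w$ be the plane $\bigcap_{i\leq9}H_{i,w_i}$. By semicontinuity it suffices to rule out a nonzero form of degree $t<3m$ with multiplicity at least $m$ along every $L_w$.

Let $k$ be the least multiplicity of the three hyperplanes $H_{1,a}$ in such a form, attained at $a=u_1$. Remove each of the three $k$ times, and restrict to $H_{1,u_1}$. Every $L_w$ lies in exactly one of the three. So we obtain a nonzero form of degree $t-3k<3(m-k)$, with multiplicity at least $m-k$ along every $L_w\cap H_{1,u_1}$. We repeat this for $i=2,\dots,9$, noting that a nonempty intersection of some of the hyperplanes lies in none of the others. We arrive at a nonzero form of degree less than $3m'$ on a plane $\Pi=\bigcap_iH_{i,u_i}$, with multiplicity at least $m'>0$ along every $L_w\cap\Pi$.

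If $(w_1,\dots,w_9)$ has distance $0$, $1$ or $2$ from $u=(u_1,\dots,u_9)$, then $L_w\cap\Pi$ is respectively $\Pi$, a line or a point. The ball around $w$ then contains respectively $9$, $5$ or $1$ of the nine words beginning with $u$. Distance $0$ cannot occur, since the form is nonzero. So we have either one line and four points, or nine points.

These lines and points are cut out by the $18$ general lines $H_{i,a}\cap\Pi$ with $a\neq u_i$. No two of the codewords in question use the same line, since they would then differ in at most $4$ places. So the configuration is general. A line and four general points of multiplicity $m'$ require degree at least $m'+2m'$, and nine general points require degree at least $3m'$. This follows from B\'ezout's theorem, applied to a smooth conic or cubic through the points. In both cases we have a contradiction.
\end{proof}

\section{Appendix: The nodal cubic}

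The argument below is that of \cite{OAI2,OAI3} and \cite{Ito}, adapted to the statement we need. The idea of varying the weights of the two branches at a node goes back to \cite{CFK}.

\begin{proof}[Proof of Lemma \ref{lem:nodal}]
Assume that $A\geq B$. Put $T=B/3$, $\ell=3A$ and $h=AB/w\geq\ell$, and write $h=qT+u$ with $q\in\ZZ$ and $0<u\leq T$. Let $V$ be the space of polynomials with $\deg_{(A,B)}<m$, and choose $0<t<m$ such that $\deg_{(A,B)}\leq t$ on $V$.

Call a finite-dimensional space of functions \emph{admissible} if all its nonzero members have $\ord_{(w,h)}<m$ in some local analytic coordinates at some point. Since $V$ is invariant under translations and only a finite jet of the coordinates matters, it suffices to show that $V$ is admissible.

A space is admissible if its initial forms, for some weights on some coordinates, lie in an admissible space. To see this, choose a basis with linearly independent initial forms. After rescaling the coordinates according to the weights, and rescaling the basis, the basis converges to these initial forms. Admissibility in given coordinates is the injectivity of a linear map, which is an open condition. We use this observation twice.

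First, let $f=y^3+y^2-x^2$. Then $\deg_{(A,B)}f=1/T$, and $f=\xi\eta$ in analytic coordinates at the node. Write a nonzero $F\in V$ as $f^jF_1$ with $f\nmid F_1$, and put $t_1=t-j/T$. The ordinary degree of $F_1$ is at most $At_1$. By B\'ezout's theorem, the orders of $F_1$ on the two branches have sum at most $\ell t_1$. Hence $\ord_{(u,\ell-u)}F_1\leq t_1$ in the coordinates $\xi,\eta$. For these weights, the initial form of $F$ is therefore supported in $tQ$, where
\[
Q=\conv\{(0,0),\ (u,0),\ (T,T),\ (0,\ell-u)\}.
\]

Second, put $X=\xi$ and $Y=\xi\eta-1$, so that $\xi^a\eta^b=X^{a-b}(1+Y)^b$. In a polynomial supported in $tQ$, a nonzero coefficient of $X^i$ vanishes at $Y=0$ to order at most the lattice length of the slice $a-b=i$ of $tQ$. So the $Y$-adic initial form is supported in $t\Delta$, where
\[
\Delta=\conv\{(u-\ell,0),\ (u,0),\ (0,T)\}.
\]

Finally, the function $(a,b)\mapsto qb-a$ maps $\Delta$ onto $[-u,qT]$, an interval of length $h$. As $\Delta$ has area $AB/2$, its longest slice along a level line of this function has lattice length $w$. Choose monomial coordinates $X',Y'$ with $X^aY^b=X'^{\,qb-a}Y'^{\,b}$. Let $F\neq0$ be supported in $t\Delta$, and let $j$ be its order along $Y'=1$. The coefficient of $(Y'-1)^j$ involves only those powers of $X'$ whose slice has length at least $j$. Their exponents lie in an interval of length $h(t-j/w)$, so this coefficient vanishes at $X'=1$ to order at most $h(t-j/w)$. Thus $\ord_{(w,h)}F\leq t<m$ in the coordinates $(Y'-1,X'-1)$, as required.
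\end{proof}

\end{document}
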